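\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[top=2.5cm,left=2cm,right=2cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{\textbf{Counting minor-free graphs: the case of a large minor}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\let\thefootnote\relax\footnotetext{\emph{MSC2020 subject classifications:} Primary 05C30, 05C83; secondary 05C80, 05A16.}

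\vspace{-1.5cm}

\begin{abstract}
We determine the number of graphs without a large complete minor to first order in the exponent. The growth constant of the $K_t$-minor-free graphs is $\exp((\beta+o(1))t\sqrt{\log t})$ for an explicit constant $\beta\approx0.5297$. The formula extends to every $2$-connected excluded minor that is not too sparse, to unlabelled graphs, and to graphs with edge weights. As an application, we describe the uniform random $K_t$-minor-free graph. Apart from a vanishing proportion of its vertices and edges, it is a disjoint union of quasi-random graphs with about $2.14\,t\sqrt{\log t}$ vertices and edge probability about $0.196$. We also show that in every proper addable minor-closed class the logarithm of the growth constant is within absolute constant factors of the maximal edge density.
\end{abstract}

\section{Introduction}

A basic task in graphical enumeration is to count the graphs that exclude a given minor. Norine, Seymour, Thomas and Wollan~\cite{NSTW} proved that a proper minor-closed class has at most $c^nn!$ members on $n$ labelled vertices, for some constant $c$ depending on the class. Their theorem was later extended to wider families~\cite{DN} and to unlabelled graphs~\cite{AFS}. For addable classes, McDiarmid, Steger and Welsh~\cite{MSW} showed that the number is $(\gamma+o(1))^nn!$ for a \emph{growth constant} $\gamma$. McDiarmid~\cite{McD} proved that these classes are smooth, and that the small components of a random member converge to a Boltzmann random graph with parameter $1/\gamma$. Stufler~\cite{Stufler} derived both facts from a limit theorem for Gibbs partitions that applies to all small block-stable classes.

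These results leave the value of $\gamma$ open, and they say little about the interior of the giant component. The growth constant has been computed for planar graphs~\cite{GN}, for $K_{3,3}$-minor-free graphs~\cite{GGNW}, and for further classes whose $3$-connected members can be enumerated~\cite{GNR}. Bernardi, Noy and Welsh~\cite{BNW} studied which small values it may take. No exact decomposition is available for the graphs without a $K_t$ minor when $t$ is large, and the general upper bounds were not designed to give the right dependence on $t$.

The corresponding extremal problem is much better understood. Kostochka~\cite{Kos} and Thomason~\cite{T84} showed that the maximal number of edges per vertex of a $K_t$-minor-free graph has order $t\sqrt{\log t}$, and Thomason~\cite{T01} found the leading constant $\alpha\approx0.319$. Myers~\cite{Myers} proved that the extremal graphs are built from quasi-random pieces, and Myers and Thomason~\cite{MT} treated non-complete excluded minors. When a non-bipartite \emph{subgraph} is excluded, the extremal problem settles the counting problem: the number of graphs is $2^{(1+o(1))\mathrm{ex}}$, where $\mathrm{ex}$ is the maximal number of edges~\cite{EFR}. One might therefore expect the growth constant of the $K_t$-minor-free graphs to be $2^{(\alpha+o(1))t\sqrt{\log t}}$.

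We show that it is much larger. Our main result implies that the growth constant equals
\[
\exp\Big((\beta+o(1))\,t\sqrt{\log t}\Big),\qquad
\beta=\max_{0<p<1}\frac{-p\log p-(1-p)\log(1-p)}{2\sqrt{-\log(1-p)}}\approx0.5297,
\]
so the exponent exceeds the guess by a factor of about $2.39$. The same formula holds for any $2$-connected excluded minor that is not too sparse, with $t\sqrt{\log t}$ replaced by the parameter of Myers and Thomason. It is uniform in the number of vertices and covers unlabelled graphs and edge weights. The proof rests on two statements that may be of independent use. The first says that \emph{every} graph excluding such a minor, extremal or not, consists of small dense pieces and few other edges, and gives the optimal relation between the size and the density of a piece. The second covers an arbitrary minor-closed class by a small number of sparse containers. The second also leads to the order of magnitude of $\log\gamma$ for all proper addable minor-closed classes.

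We apply the count to random graphs. With exponentially high probability, the pieces of a random $K_t$-minor-free graph cover nearly all of its vertices, are quasi-random with edge probability about $0.196$, and have about $2.14\,t\sqrt{\log t}$ vertices each. For the extremal graphs the two constants are $0.715$ and $0.892$. The random graph has about $66\%$ of the maximal number of edges. We also obtain the logarithmic asymptotics of the limiting probability that it is disconnected.

\subsection*{Plan of the paper}
Section~\ref{sec:prel} contains definitions and the published results on graph minors that we use. The enumerative and structural theorems are stated in Section~\ref{sec:count}, and their consequences for random graphs in Section~\ref{sec:graphs}. Section~\ref{sec:ext} deals with several excluded minors and with bounded tree-width. The proofs are deferred to Section~\ref{sec:proofs}.

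\section{Preliminaries}
\label{sec:prel}

\subsection{Notation}

Logarithms are natural, $[n]=\{1,\ldots,n\}$, and graphs are finite and simple. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and call $e(G)/|G|$ its \emph{density}. For a non-empty vertex set $U$, we let $\partial U$ be the set of vertices outside $U$ that have a neighbour in $U$, and we put
\[
p(U)=2e(G[U])/|U|^2\in[0,1).
\]
For $0\le p<1$ we set
\[
\lambda(p)=-\log(1-p),\qquad h(p)=-p\log p-(1-p)\log(1-p).
\]
The binomial random graph is denoted by $\mG(N,p)$.

A \emph{model} of a graph $H$ in $G$ is a family of disjoint connected vertex sets of $G$, one \emph{branch set} for each vertex of $H$, such that the branch sets of adjacent vertices are joined by an edge. Thus $H$ is a minor of $G$ precisely when it has a model in $G$.

\subsection{Graph classes}

A minor-closed class $\cA$ is \emph{proper} if it omits some graph. It is \emph{addable} if it contains the one-vertex graph and is closed under taking disjoint unions and under adding an edge between two components. The class $\Ex(H)$ of graphs without an $H$ minor is addable when $H$ is $2$-connected. For $y>0$ we define
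\[
Z_n(\cA,y)=\sum_{G}y^{e(G)},
\]
where $G$ ranges over the members of $\cA$ with vertex set $[n]$. The corresponding sum over isomorphism types is denoted by $\tilde Z_n(\cA,y)$. Clearly $Z_n/n!\le\tilde Z_n$. If $\cA$ is proper, addable and minor-closed, then the growth constant
\[
\gamma(\cA)=\lim_{n\to\infty}(Z_n(\cA,1)/n!)^{1/n}
\]
exists and is finite~\cite{MSW,NSTW}. It is at least $e$, because $\cA$ contains all trees.

\subsection{Connectivity, separators and dense subgraphs}

Besides Menger's theorem, we need three results from structural graph theory.

\begin{theorem}[Mader \cite{Mader}]
\label{te:mader}
A graph of density $d>0$ has a subgraph of connectivity at least $d/2$.
\end{theorem}

\begin{theorem}[Alon, Seymour and Thomas \cite{AST}]
\label{te:ast}
The vertex set of an $n$-vertex graph without a $K_s$ minor may be partitioned into sets $A,B,S$ such that $|A|,|B|\le2n/3$, $|S|\le s^{3/2}\sqrt n$, and no edge joins $A$ to $B$.
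\end{theorem}

The third is a qualitative form of the density increment theorem. The published version gives a polynomial bound for $C$ in terms of $s$.

\begin{theorem}[Norin, Postle and Song \cite{NPS}]
\label{te:nps}
For each $s\ge1$ there is a constant $C$ such that every graph of density $d\ge C$ has a minor of density at least $sd$, or a subgraph with at most $Cd$ vertices and density at least $d/C$.
\end{theorem}

\subsection{The Myers--Thomason parameter}

\begin{definition}
For a graph $H$ with $t$ vertices, let $\mu(H)$ be the minimum of $\sum_{u\in V(H)}a_u$ over all non-negative weights $(a_u)$ that satisfy
\begin{align}
\label{eq:mu}
\sum_{uv\in E(H)}\exp(-a_ua_v)\le t.
\end{align}
\end{definition}

This is the parameter introduced in~\cite{MT}, multiplied by $t\sqrt{\log t}$. The following facts are essentially contained there, and we include the short proof.

\begin{proposition}
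\label{pro:mu}
We always have $\mu(H)\le t\sqrt{\log t}$. If $H$ is $r$-regular, then $\mu(H)\sim t\sqrt{\log r}$ as $r\to\infty$, uniformly in $H$. In particular $\mu(K_t)\sim t\sqrt{\log t}$.
\end{proposition}

\subsection{A variational problem}

For $y>0$ we put
\[
f_y(p)=\frac{h(p)+p\log y}{2\sqrt{\lambda(p)}},\qquad f_y(0)=0,\qquad\beta(y)=\sup_{0\le p<1}f_y(p).
\]
Let $\lambda_\infty\approx1.256$ be the positive root of $e^\lambda-1=2\lambda$. The function $p/(2\sqrt{\lambda(p)})$ increases until $\lambda(p)=\lambda_\infty$, and its maximum is Thomason's constant $\alpha\approx0.319$.

\begin{proposition}
\label{pro:beta}
We have $\beta(y)>0$, and the supremum is attained at a unique point $p_y$. The number $\lambda_y=\lambda(p_y)$ is the unique solution in $(0,\lambda_\infty)$ of
\begin{align}
\label{eq:lambda}
\log y=\log(e^\lambda-1)+\frac{e^\lambda}{2-(e^\lambda-1)/\lambda}.
\end{align}
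It increases from $0$ to $\lambda_\infty$ as $y$ increases from $0$ to $\infty$.
\end{proposition}

For $y=1$ one finds $\lambda_1\approx0.2184$, $p_1\approx0.1962$ and $\beta:=\beta(1)\approx0.5297$.

\section{Graphs with a large excluded minor}
\label{sec:count}

In this section and the next, $H$ has $t$ vertices and $\mu=\mu(H)$. Our main result gives the number of $H$-minor-free graphs to first order in the exponent.

\begin{theorem}
\label{te:main}
For all $y,\eps>0$ there is a constant $K$ with the following property. If $H$ is $2$-connected and
\begin{align}
\label{eq:cond}
\mu\ge Kt\sqrt{\log\log t},\qquad n\ge K\mu,
\end{align}
then
\[
e^{(\beta(y)-\eps)\mu n}\le\frac{Z_n(\Ex(H),y)}{n!}\le\tilde Z_n(\Ex(H),y)\le e^{(\beta(y)+\eps)\mu n}.
\]
\end{theorem}

By Proposition~\ref{pro:mu}, the condition on $H$ holds for large complete graphs, and for all $r$-regular graphs such that $\log r/\log\log t$ is large. Letting $n$ tend to infinity gives the growth constant.

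\begin{corollary}
\label{co:gamma}
For each $\eps>0$ there is a constant $K$ such that every $2$-connected graph $H$ satisfies
\[
|\log\gamma(\Ex(H))-\beta\mu|\le\eps\mu+Kt\sqrt{\log\log t}.
\]
In particular,
\[
\log\gamma(\Ex(K_t))\sim\beta\,t\sqrt{\log t},\qquad t\to\infty.
\]
\end{corollary}

The constant has a simple explanation. The graph $\mG(N,p)$ avoids $H$ as long as $N$ is a little smaller than $\mu/\sqrt{\lambda(p)}$, and it carries entropy $h(p)N/2$ per vertex. Linking many such graphs by bridges gives the lower bound. The work lies in showing that nothing does better. The first ingredient is a description of all $H$-minor-free graphs.

\begin{theorem}
\label{te:structure}
For each $0<\delta<1$ there is a constant $K$ such that the following holds whenever $\mu\ge Kt$. Every $G\in\Ex(H)$ has a family of disjoint connected vertex sets such that
\begin{enumerate}
\item each set $U$ of the family satisfies
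\begin{align}
\label{eq:adm}
|U|\ge\delta\mu/2\qquad\text{and}\qquad|U|\sqrt{\lambda(p(U))}\le(1+\delta)\mu,
\end{align}
\item all but at most $\delta\mu|G|$ edges of $G$ lie inside the sets of the family.
\end{enumerate}
\end{theorem}

A set that satisfies \eqref{eq:adm} spans at most $(1+\delta)\alpha\mu|U|$ edges. Hence $G$ has density at most $((1+\delta)\alpha+\delta)\mu$, and we recover the extremal upper bounds of~\cite{T01,MT}.

The edges outside the pieces are few. However, naming one of them directly costs about $\log n$ bits, and $n$ is unbounded in terms of $H$. The second ingredient removes this obstacle.

\begin{lemma}
\label{le:container}
Let $d\ge1$, and let $\cA$ be a minor-closed class whose members have density at most $d$.
\begin{enumerate}
\item Up to isomorphism, $\cA$ has at most $2^{40dn}$ members with at most $n$ vertices.
\item For all integers $k\ge2$ and $n\ge1$ there is a collection of at most $4^n2^{40dn/k}$ graphs on $[n]$, each with at most $4k^2dn$ edges, such that every $n$-vertex member of $\cA$ is isomorphic to a spanning subgraph of one of them.
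\end{enumerate}
\end{lemma}

We call the graphs in this collection \emph{containers}. The lemma does not refer to an excluded minor, and it provides one half of an estimate that holds for all addable classes.

\begin{theorem}
\label{te:general}
Let $\cA$ be a proper addable minor-closed class, and let $d$ be the supremum of the densities of its members. Then
\[
\frac{2^d}{(8d)^5}\le\gamma(\cA)\le2^{40d}.
\]
\end{theorem}

Since $\gamma(\cA)\ge e$, the ratio $\log\gamma(\cA)/d$ lies between two positive absolute constants. For $K_t$-minor-free graphs it tends to $\beta/\alpha\approx1.66$, by Corollary~\ref{co:gamma} and~\cite{T01}. For graphs of tree-width at most $k$ it tends to $\log2$, see Section~\ref{sec:ext}.

\section{Applications to random graphs}
\label{sec:graphs}

Let $\mG_n$ be drawn from the graphs in $\Ex(H)$ on $[n]$ with probability proportional to $y^{e(G)}$, and let $\tilde\mG_n$ be drawn in the same way from the isomorphism types. The choice $y=1$ gives the uniform distributions.

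\begin{theorem}
\label{te:typical}
For all $y>0$ and $0<\eps<1$ there are constants $K,c>0$ such that the following holds when $H$ is $2$-connected and \eqref{eq:cond} is satisfied. With probability at least $1-e^{-c\mu n}$, the graph $\mG_n$ has a family of disjoint vertex sets such that
\begin{enumerate}
\item each set $U$ of the family satisfies $\big||U|-\mu/\sqrt{\lambda_y}\big|\le\eps\mu$,
\item each subset $S$ of such a set satisfies $\big|e(\mG_n[S])-p_y|S|^2/2\big|\le\eps\mu^2$,
\item all but at most $\eps n$ vertices and all but at most $\eps\mu n$ edges lie inside the sets.
\end{enumerate}
The same is true for $\tilde\mG_n$.
\end{theorem}

In particular, the number of edges is concentrated around
\[
\frac{p_y}{2\sqrt{\lambda_y}}\,\mu n,
\]
up to an error $O(\eps\mu n)$. By Proposition~\ref{pro:beta}, the prefactor takes every value in $(0,\alpha)$ as $y$ varies. For large $t$, the uniform $K_t$-minor-free graph has average degree about $0.420\,t\sqrt{\log t}$, while the maximum is about $0.638\,t\sqrt{\log t}$.

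We may also quantify how rarely the Boltzmann remainder of~\cite{McD,Stufler} is non-empty.

\begin{corollary}
\label{co:conn}
The probability that the uniform $K_t$-minor-free graph on $[n]$ is disconnected converges, as $n\to\infty$, to a limit of the form
\[
\exp\Big(-(\beta+o(1))\,t\sqrt{\log t}\Big),\qquad t\to\infty.
\]
\end{corollary}

\section{Extensions}
\label{sec:ext}

\paragraph{Several excluded minors.}
Suppose that a class is defined by a bounded number of $2$-connected excluded minors, each satisfying the first condition in \eqref{eq:cond}. Then Theorems~\ref{te:main} and~\ref{te:typical} hold with $\mu$ equal to the least of their parameters. Indeed, the upper bounds only use the minor that attains this value, and the random graph in the lower bound avoids each of the minors with probability tending to $1$.

\paragraph{Graphs of bounded tree-width.}
Let $\cT_k$ be the class of graphs of tree-width at most $k$. The supremum of their densities is $k$. Baste, Noy and Sau~\cite{BNS} proved that $\gamma(\cT_k)$ lies between a constant multiple of $k2^k/\log k$ and $ek2^k$. An entropy argument, applied to a path-like construction of the kind they consider, closes this gap up to a constant factor.

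\begin{proposition}
\label{pro:tw}
For all $k\ge1$ we have $k2^k/4\le\gamma(\cT_k)\le ek2^k$.
\end{proposition}

\paragraph{Limits of the method.}
Our results concern the logarithm of the growth constant, and they are asymptotic in $H$. They do not determine $\gamma(\Ex(K_t))$ for a particular $t$. When $\mu(H)=O(t\sqrt{\log\log t})$, for example for minors of bounded degree, we only obtain the order of magnitude given by Theorem~\ref{te:general}.

\section{Proofs}
\label{sec:proofs}

The proofs follow the order of the statements. Those of Theorem~\ref{te:structure}, Lemma~\ref{le:container} and Theorem~\ref{te:general} do not use Theorem~\ref{te:main} or its corollary.

\subsection{Proofs from Section~\ref{sec:prel}}

\begin{proof}[Proof of Proposition~\ref{pro:mu}]
If all degrees are at most $r$, where $r\ge1$, then the constant weights $\sqrt{\log r}$ satisfy \eqref{eq:mu}. This gives both upper bounds. Now let $H$ be $r$-regular, take optimal weights, and fix $\eps>0$. The average of $(a_u+a_v)/2$ over the edges is $\mu/t$. By Markov's inequality, a proportion of at least $\eps/(1+\eps)$ of the edges satisfies $\sqrt{a_ua_v}\le(1+\eps)\mu/t$. Hence
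\[
t\ge\frac{\eps}{1+\eps}\,\frac{rt}{2}\,\exp\big(-(1+\eps)^2\mu^2/t^2\big),
\]
that is, $(1+\eps)^2\mu^2/t^2\ge\log r-O_\eps(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:beta}]
The function $f_y$ is continuous, tends to $0$ at both ends of the interval, and is positive near $0$. So it has a positive maximum. Put $q=1-p$, $\lambda=\lambda(p)$ and $L=\log(yq/p)$. The numerator of $f_y$ equals $pL+\lambda$, and its derivative with respect to $\lambda$ is $qL$. At a maximum we therefore have $2\lambda qL=pL+\lambda>0$. It follows that $L>0$ and $L(2\lambda q-p)=\lambda$. Thus $2\lambda q>p$, which means $\lambda<\lambda_\infty$, and solving for $\log y$ gives \eqref{eq:lambda}. Since $(e^\lambda-1)/\lambda$ is increasing, the right-hand side of \eqref{eq:lambda} increases strictly from $-\infty$ to $\infty$ on $(0,\lambda_\infty)$.
\end{proof}

\subsection{Proofs from Section~\ref{sec:count}}

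The lower bounds use an explicit form of the supermultiplicativity of addable classes~\cite{MSW}.

\begin{lemma}
\label{le:chain}
Let $\cA$ be addable, and let $w$ be the sum of $y^{e(G)}$ over some set of connected members of $\cA$ on $[N]$. For $n\ge N$ and $r=\lfloor n/N\rfloor$ we have
\[
Z_n(\cA,y)/n!\ge w^r\,y^{r-1}N^{-n}n^{-2}.
\]
\end{lemma}

\begin{proof}
Choose a sequence of $r$ disjoint $N$-subsets of $[n]$. There are $n!/(N!^r(n-rN)!)\ge n!N^{-n}$ choices. Place one of the given graphs on each subset by the order-preserving relabelling, join the least vertices of consecutive subsets, and leave the other vertices isolated. The result lies in $\cA$. The joining edges are bridges, so they form the unique path between the least vertices of the first and last subset. Hence the graph and these two vertices determine all choices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main}]
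We fix $y$. Asymptotic notation refers to $K\to\infty$, uniformly over all $H$ and $n$ that satisfy \eqref{eq:cond}. Since $\mu\le t\sqrt{\log t}$, each of $t$, $\mu/t$ and $n/\mu$ tends to infinity.

\emph{The lower bound.} We use the first moment argument of~\cite{BCE,MT}. Fix $0<\xi<1$ and put
\[
N=\lfloor(1-\xi)\mu/\sqrt{\lambda_y}\rfloor,\qquad s=\xi\mu/(2t).
\]
Consider disjoint subsets of $[N]$ indexed by the vertices $u$ of $H$, with sizes $\ell_u$. The weights $a_u=\ell_u\sqrt{\lambda_y}+s$ have sum less than $\mu$, so they violate \eqref{eq:mu}. As $a_ua_v\ge\lambda_y\ell_u\ell_v+s^2$, we obtain
\[
\sum_{uv\in E(H)}e^{-\lambda_y\ell_u\ell_v}\ge te^{s^2}.
\]
The probability that the subsets form a model of $H$ in $\mG(N,p_y)$ is therefore at most
\[
\prod_{uv\in E(H)}\big(1-e^{-\lambda_y\ell_u\ell_v}\big)\le\exp\big(-te^{s^2}\big).
\]
There are $(t+1)^N=\exp(O(t(\log t)^{3/2}))$ choices for the subsets, and $s^2/\log\log t\to\infty$ by \eqref{eq:cond}. So $\mG(N,p_y)$ belongs to $\Ex(H)$ with probability $1-o(1)$.

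With probability $1-o(1)$ it is also connected and has $(p_y+o(1))N^2/2$ edges. Each graph with this many edges has probability $\exp(-(h(p_y)+o(1))N^2/2)$. Hence the connected members of $\Ex(H)$ on $[N]$ have total weight at least
\[
\exp\big((h(p_y)+p_y\log y-o(1))N^2/2\big)=\exp\big(((1-\xi)\beta(y)-o(1))\mu N\big).
\]
As $N=o(n)$ and $\log N=o(\mu)$, Lemma~\ref{le:chain} gives $Z_n/n!\ge\exp(((1-\xi)\beta(y)-o(1))\mu n)$. Since $\xi$ is arbitrary, the lower bound follows.

\emph{The upper bound.} By the remark after Theorem~\ref{te:structure}, all members of $\Ex(H)$ have density at most $\mu$ when $K$ is large. Fix an integer $k\ge2$ and $0<\delta<1$, and take the containers of Lemma~\ref{le:container} with $d=\mu$.

A \emph{frame} consists of a container, a forest contained in it, and a set of at most $\delta\mu n$ of its edges, called the outer edges. The weight of a frame is $y$ raised to the number of outer edges. Its \emph{parts} are the vertex sets of the trees of the forest that have at least two vertices. A set of at most $P$ elements has at most $(eP/m)^m$ subsets of size at most $m\le P$. So the total weight of all frames is at most
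\[
4^n\,2^{40\mu n/k}\,(4ek^2\mu)^n\,\big(4ek^2\max(1,y)/\delta\big)^{\delta\mu n}.
\]
Given $\xi>0$, we may therefore choose $k$ such that, for every sufficiently small fixed $\delta$ and all large $K$,
\begin{align}
\label{eq:frames}
\text{the total weight of all frames is at most }e^{\xi\mu n}.
\end{align}

Call a graph \emph{admissible} if its vertex set satisfies \eqref{eq:adm}. Let $G\in\Ex(H)$ have $n$ vertices. Place it in a container, apply Theorem~\ref{te:structure}, and choose a spanning tree of each set of the family. This shows that $G$ is isomorphic to a graph formed by the outer edges of a frame and by an admissible graph on each of its parts, with no outer edge inside a part.

The graphs on a given set of $N$ vertices with $m=pN^2/2$ edges have total weight
\begin{align}
\label{eq:piece}
\binom{N(N-1)/2}{m}y^m\le\exp\Big(\frac{N^2}{2}\big(h(p)+p\log y\big)\Big)=\exp\Big(N\cdot N\sqrt{\lambda(p)}\cdot f_y(p)\Big).
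\end{align}
There are at most $N^2\le e^{2N}$ values of $m$. Hence the admissible graphs on this set have total weight at most
\begin{align}
\label{eq:pieces}
\exp\big(((1+\delta)\beta(y)+2/\mu)\mu N\big).
\end{align}
The parts of a frame are disjoint. So \eqref{eq:frames} and \eqref{eq:pieces} give
\[
\tilde Z_n\le\exp\big((\xi+(1+\delta)\beta(y)+o(1))\mu n\big),
\]
and $\xi$ and $\delta$ may be taken arbitrarily small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:gamma}]
If $H$ satisfies the first condition in \eqref{eq:cond}, let $n\to\infty$ in Theorem~\ref{te:main}. Otherwise $\mu=O(t\sqrt{\log\log t})$. In that case Lemma~\ref{le:extremal} below and Theorem~\ref{te:general} give $0\le\log\gamma(\Ex(H))=O(\mu+t)$, and it suffices to enlarge $K$. The statement on $K_t$ follows from Proposition~\ref{pro:mu}.
\end{proof}

We prepare the proof of Theorem~\ref{te:structure} with a definition and four lemmas.

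\begin{definition}
Let $0<\eps<1$ and $D>0$. An \emph{$(\eps,D)$-clump} is a graph $G$ with at most $D/\eps$ vertices, together with a non-empty vertex set $U$, such that each vertex of $U$ has at least $\eps D$ neighbours in $U$, and any two vertices of $U$ are joined by at least $\eps D$ internally disjoint paths in $G$. If $U$ is not mentioned, it is the whole vertex set.
\end{definition}

Note that in a clump $|U|\ge\eps D$ and $\lambda(p(U))\ge p(U)\ge\eps^2$.

\begin{lemma}
\label{le:sample}
For all $0<\eps,\rho<1$ there is $0<\sigma\le\eps/4$ with the following property. Let $W$ be a set with at most $D/\eps$ elements. Consider at most $D^3$ indexed families, each consisting of at least $\eps D$ pairwise disjoint, possibly empty, subsets of $W$. Select each element of $W$ independently with probability $\rho$. Then, with probability tending to $1$ as $D\to\infty$, every family has at least $\sigma D$ members that consist of selected elements only.
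\end{lemma}

\begin{proof}
In each family at least $\eps D/2$ members have size at most $2/\eps^2$. They are entirely selected independently, each with probability at least $\rho^{2/\eps^2}$. Put $\sigma=\eps\rho^{2/\eps^2}/4$. By Chernoff's bound, the probability of failure is at most $D^3e^{-\sigma D/4}$.
\end{proof}

The next lemma is a rooted version of the embedding theorems for dense graphs due to Thomason~\cite{T01} and Myers and Thomason~\cite{MT}; see also~\cite{TW}. The ideas of stratifying the vertices by degree and of keeping a reserve for dominating and connecting the branch sets are theirs. We give a full proof, as we need roots and different ranges for the parameters.

\begin{lemma}
\label{le:embed}
For each $0<\eps<1$ there is $c>0$ such that the following holds for $D\ge1/c$. Let $(G,U)$ be an $(\eps,D)$-clump, and let $\lambda\in[\eps^2,1/\eps]$ satisfy $\lambda\le\lambda(p(U))$. Let $F$ be a graph with non-negative vertex weights $(a_u)$ such that
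\[
|F|\le cD,\qquad\sum_{uv\in E(F)}e^{-a_ua_v}\le cD,\qquad\sum_ua_u\le(1-\eps)|U|\sqrt\lambda.
\]
Let $R_u\subset U$, $u\in V(F)$, be disjoint sets of roots with total size at most $cD$. Then $F$ has a model in $G$ in which the branch set of each vertex $u$ contains $R_u$.
\end{lemma}

\begin{proof}
Put $N=|U|$. Choose $0<\rho\le\eps/24$ and positive integers $M$ and $\ell_0$, depending only on $\eps$, such that
\begin{align}
\label{eq:const}
\frac{e^{-\lambda}}{(1-3\rho)^2}+\frac1M\le e^{-(1-\eps/4)\lambda}\quad\text{for all }\lambda\in[\eps^2,1/\eps],\qquad\frac{\eps^3\ell_0}{4}\ge\log\frac4\eps.
\end{align}
Let $\sigma$ be given by Lemma~\ref{le:sample}, and put $\kappa=\eps\sigma/2$. The constant $c$ will be small in terms of all these quantities.

\emph{Step 1: the reserve.} By Lemma~\ref{le:sample} and Markov's inequality, there is a set $Q\subset V(G)$ with $|Q\cap U|\le2\rho N$ such that each vertex of $U$ has at least $\sigma D$ neighbours in $Q\cap U$, and any two vertices of $U$ are joined by at least $\sigma D$ internally disjoint paths with all inner vertices in $Q$.

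We will successively use vertices of $Q$, and the roots count as used from the start. As long as at most $\sigma D/4$ vertices are used, the following two operations are available.
\begin{enumerate}
\item[(a)] Given non-negative masses on $U$, we can find an unused vertex of $Q\cap U$ whose neighbours carry a proportion of at least $\kappa$ of the total mass.
\item[(b)] Given two vertices of $U$, we can join them by a path with at most $1/\kappa$ inner vertices, all of them unused vertices of $Q$.
\end{enumerate}
Statement (a) follows by averaging, since each vertex of $U$ has at least $\sigma D/2$ unused neighbours in $Q\cap U$, and $|G|\le D/\eps$. For (b), note that fewer than $\sigma D/2$ of the disjoint paths have more than $1/\kappa$ inner vertices, and at most $\sigma D/4$ have a used inner vertex.

\emph{Step 2: the strata.} Choose a set $U'\subset U\setminus Q$ without roots whose size is a multiple of $M$ and at least $(1-3\rho)N$. For $x\in U'$, let $q(x)>0$ be the proportion of vertices of $U'$ that are not adjacent to $x$, counting $x$ itself. The average of $q(x)$ is at most $e^{-\lambda}/(1-3\rho)^2$.

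Sort $U'$ by increasing $q(x)$ and cut it into $M$ strata $S_1,\ldots,S_M$ of equal size. Let $q_j$ be the maximum of $q(x)$ on $S_j$. For $j<M$ this is at most the average on $S_{j+1}$, and $q_M\le1$. So \eqref{eq:const} gives
\begin{align}
\label{eq:geo}
\Big(\prod_{j=1}^Mq_j\Big)^{1/M}\le\frac1M\sum_{j=1}^Mq_j\le e^{-(1-\eps/4)\lambda}.
\end{align}
Let $\ell_u$ be the least multiple of $M$ that is at least $\ell_0$ and at least $a_u/((1-\eps/2)\sqrt\lambda)$. Since $N\ge\eps D$, we have for small $c$
\begin{align}
\label{eq:room}
\sum_u\ell_u\le(1-\eps/2)N+(M+\ell_0)cD\le(1-3\eps/8)N\le(1-\eps/4)|U'|.
\end{align}

\emph{Step 3: the random sets.} Process the vertices of $F$ in some order. For the vertex $u$, form a set $B_u$ by drawing $\ell_u/M$ vertices from each stratum, uniformly among those not drawn before. The marginal law of $B_u$ is that of independent uniform subsets of the strata. By the inequality of arithmetic and geometric means, a given vertex $x\in S_j$ has no neighbour in $B_u$ with probability at most $q(x)^{\ell_u}\le q_j^{\ell_u}$. Thus the quantity
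\[
\Phi_u(B)=\sum_{j=1}^Mq_j^{-\ell_u}\,\frac{|\{x\in S_j:x\text{ has no neighbour in }B\}|}{|S_j|}
\]
satisfies $\mathbb{E}[\Phi_u(B_u)]\le M$.

Adding a vertex by operation (a) multiplies $\Phi_u$ by at most $1-\kappa$. Directly after drawing $B_u$, we may therefore choose a set $E_u\subset Q\cap U$ of at most $\Phi_u(B_u)/\kappa$ unused vertices such that $\Phi_u(B_u\cup E_u)\le1$. We do so as long as the sum of the values $\Phi_u(B_u)$ seen so far is at most $4McD$, and we then call $u$ \emph{completed}. By Markov's inequality, all vertices are completed with probability at least $3/4$.

Consider an edge $uv$ of $F$ with $u$ processed before $v$. Call it \emph{missing} if $u$ is completed and no edge joins $B_u\cup E_u$ to $B_v$. If $u$ is completed, at most $q_j^{\ell_u}|S_j|$ vertices of $S_j$ have no neighbour in $B_u\cup E_u$. By \eqref{eq:room}, each draw from $S_j$ is uniform among at least $\eps|S_j|/4$ vertices. So by \eqref{eq:geo} and \eqref{eq:const} the probability that $uv$ is missing is at most
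\[
\prod_{j=1}^M\Big(\frac{4q_j^{\ell_u}}{\eps}\Big)^{\ell_v/M}\le\Big(\frac4\eps\Big)^{\ell_v}e^{-(1-\eps/4)\lambda\ell_u\ell_v}\le e^{-(1-\eps/2)\lambda\ell_u\ell_v}\le e^{-a_ua_v}.
\]
The expected number of missing edges is at most $cD$. We may thus fix an outcome in which all vertices are completed and at most $2cD$ edges are missing.

\emph{Step 4: the connections.} For each $u$, use (a) to find a set $T_u\subset Q\cap U$ of at most $1+(\log\ell_u)/\kappa$ unused vertices such that each vertex of $B_u$ has a neighbour in $T_u$. Use (b) to link the vertices of $T_u\cup E_u\cup R_u$ one after another. Together with $B_u$ and these paths they form a connected set, which we take as the branch set of $u$. Finally, for each missing edge $uv$, use (b) to join $B_u$ to $B_v$, and add the inner vertices of the path to the branch set of $u$. This yields the required model.

It remains to check that the reserve suffices. By the Cauchy--Schwarz inequality,
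\[
\sum_u\log\ell_u\le\sum_u\sqrt{\ell_u}\le\sqrt{|F|N}\le D\sqrt{c/\eps}.
\]
Hence the number of used vertices never exceeds
\[
(1+1/\kappa)\big(4c+4Mc/\kappa+\sqrt{c/\eps}/\kappa\big)D,
\]
which is at most $\sigma D/4$ for small $c$.
\end{proof}

\begin{lemma}
\label{le:extremal}
There is an absolute constant $K_0\ge1$ such that, for every $H$, all members of $\Ex(H)$ have density less than $K_0(\mu+t)$.
\end{lemma}

\begin{proof}
We use the standard argument of Mader. Suppose that $G$ has density at least $d=\lfloor K_0(\mu+t)\rfloor$, and take a minimal non-empty minor $J$ with $e(J)\ge d|J|$. Then $e(J)=d|J|$, there is no isolated vertex, and each edge lies in at least $d$ triangles, since otherwise we could contract it. The neighbourhood of a vertex of minimum degree thus has at most $2d$ vertices and minimum degree at least $d$. By Theorem~\ref{te:mader} it contains a $(1/4,d)$-clump. For large $K_0$, Lemma~\ref{le:embed} with $\lambda=1/16$ and optimal weights for $H$ gives an $H$ minor.
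\end{proof}

The next lemma shows that a well-connected set of large minimum degree is automatically small. Assembling a large minor from many small dense subgraphs is an idea used in~\cite{T01} and~\cite{NPS}.

\begin{lemma}
\label{le:size}
For each $0<\eps<1$ there is a constant $K$ such that the following holds whenever $\mu\ge Kt$. Let $G\in\Ex(H)$ and $U\subset V(G)$. Suppose that each vertex of $U$ has at least $\eps\mu$ neighbours in $U$, and that any two vertices of $U$ are joined by at least $\eps\mu$ internally disjoint paths in $G$. Then $|U|\le K\mu$.
\end{lemma}

\begin{proof}
All constants below depend only on $\eps$, and $\mu/t$ is assumed large in terms of them. By Lemma~\ref{le:extremal}, every minor of $G$ has density less than $2K_0\mu$. Apply Theorem~\ref{te:nps} with $s=16K_0/\eps$, followed by Theorem~\ref{te:mader}. This gives $0<\eta\le\eps$ such that each subgraph of $G$ of density at least $\eps\mu/8$ contains an $(\eta,\mu)$-clump. Let $\sigma$ be the constant of Lemma~\ref{le:sample} for the parameters $\eta$ and $\rho=1/2$. Put $r=\lceil8/\sigma^2\rceil$ and $m=\binom r2$.

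\emph{Step 1: $G[U]$ does not contain $m+1$ disjoint $(\eta,\mu)$-clumps.} Suppose that it does, and call them $J_0$ and $J_{ij}$, $1\le i<j\le r$. We construct a model of $H$.

Take optimal weights $(a_u)$ for $H$ and put $b_u=1+\min(a_u,\log t)$. For each edge we have $b_ub_v\ge a_ua_v$ or $b_ub_v\ge\log t$. Hence
\[
\sum_{uv\in E(H)}e^{-b_ub_v}\le2t,\qquad\sum_ub_u\le\mu+t,\qquad b_u\le t.
\]
By always adding the next vertex to the lightest class, we partition $V(H)$ into classes $V_1,\ldots,V_r$ whose $b$-weights are at most $(\mu+t)/r+t\le2\mu/r$.

A set of fewer than $\eta\mu$ vertices misses a vertex of $J_{ij}$ and a vertex of $J_0$, and it cannot separate these two. By Menger's theorem there are at least $\eta\mu$ disjoint paths from $J_{ij}$ to $J_0$. Colour each vertex of the clumps red or blue, independently and with equal probabilities. Apply Lemma~\ref{le:sample} to the red vertices within each clump. Apply it once more to the blue vertices and the traces of these paths on the union of the clumps. We obtain a colouring and a constant $\sigma'>0$ such that
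\begin{enumerate}
\item[(i)] each vertex of a clump has at least $\sigma\mu$ red neighbours in that clump, and the red part of each clump is a $(\sigma,\mu)$-clump,
\item[(ii)] for each pair $ij$ there are at least $\sigma'\mu\ge mt$ disjoint paths from $J_{ij}$ to $J_0$ without red vertices.
\end{enumerate}

Delete the red vertices. For each pair $ij$ and each $u\in V_i\cup V_j$, add a source vertex adjacent to all blue vertices of $J_{ij}$. There are at most $mt$ sources. A set with fewer vertices than there are sources misses some source, and it misses one of the corresponding paths in (ii). By Menger's theorem, all sources can be linked to $J_0$ by disjoint paths. So $G$ has disjoint paths $P_{ij,u}$ from $J_{ij}$ to $J_0$ without red vertices, one for each source. By (i) we may extend each of them by a red vertex of $J_{ij}$ at its start and a red vertex of $J_0$ at its end, keeping them disjoint.

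Now apply Lemma~\ref{le:embed} to the red part of $J_{ij}$, with $\lambda=\sigma^2$, $F=H[V_i\cup V_j]$ and the weights $b_u$. The root of $u$ is the first vertex of $P_{ij,u}$. This is possible because the total weight is at most $4\mu/r\le\sigma^2\mu/2\le(1-\sigma)\cdot\sigma\mu\cdot\sigma$. Apply the lemma also to the red part of $J_0$, with $F$ the edgeless graph on $V(H)$ and all weights zero. Here the roots of $u$ are the last vertices of the paths $P_{ij,u}$.

For each $u$, the union of its branch sets and its paths is connected, and these unions are disjoint. Each edge of $H$ lies in some $H[V_i\cup V_j]$. So we have a model of $H$, a contradiction.

\emph{Step 2: the bound on $|U|$.} Let $Y$ be the vertex set of a maximal family of disjoint $(\eta,\mu)$-clumps in $G[U]$. By Step 1 we have $|Y|\le m\mu/\eta$. We may assume $U\ne Y$, and then $G[U\setminus Y]$ has density less than $\eps\mu/8$. Hence at least half of the vertices of $U\setminus Y$ have at most $\eps\mu/2$ neighbours in $U\setminus Y$. Call the set of these vertices $X$. For each $x\in X$ we may choose a set $S_x$ of $D:=\lceil\eps\mu/2\rceil$ neighbours in $Y$.

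Put $\lambda=16/\eps^2$ and $q=e^{-\lambda}/2$. Process the vertices $x\in X$ in turn. If some vertex $v\in S_x$ is non-adjacent to at least $qD$ other vertices of $S_x$ in the current graph, contract $x$ into $v$. This creates at least $qD$ new edges inside $Y$, so it happens at most $|Y|^2/(qD)$ times.

Suppose that no such vertex $v$ exists for some $x$. Then $S_x$ induces, in a minor of $G$, a graph with $1-p(S_x)\le q+1/D\le e^{-\lambda}$ in which any two vertices have at least $D/2$ common neighbours. This graph is a $(1/\lambda,D)$-clump, and $(1-1/\lambda)D\sqrt\lambda\ge\mu$. Lemma~\ref{le:embed} then gives an $H$ minor, which is impossible. Therefore $|X|\le|Y|^2/(qD)$, and
\[
|U|\le|Y|+2|X|\le\Big(\frac m\eta+\frac{4m^2}{q\eps\eta^2}\Big)\mu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:structure}]
Put $\eps=\delta^2/100$ and $k=\lceil\eps\mu\rceil$. We assume that $\mu/t$ is large in terms of $\delta$, so that in particular $2k\le\delta\mu/2$. We use induction on $|G|$, starting from the empty graph. If some vertex has degree at most $\delta\mu$, we delete it and apply the induction hypothesis. So suppose that all degrees exceed $\delta\mu$.

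We isolate a well-connected set by a minimality argument; compare~\cite{PTT}. Let $U$ be a smallest non-empty vertex set with $|\partial U|\le2k$. It exists because $V(G)$ qualifies, and it is connected by minimality. Each vertex of $U$ has at least $\delta\mu/2$ neighbours in $U$. Put $W=U\cup\partial U$.

No set $S$ of at most $k$ vertices separates two vertices of $U\setminus S$ in $G[W]$. Otherwise two components of $G[W]-S$ meet $U$, and one of them, say $C$, contains at most $k$ vertices of $\partial U$. Then $\partial(U\cap C)\subset S\cup(C\cap\partial U)$ has at most $2k$ elements, contrary to the choice of $U$.

It follows that any two vertices $x,x'$ of $U$ are joined by $k$ internally disjoint paths in $G[W]$. If they are not adjacent, this is Menger's theorem. If they are adjacent and there are fewer paths, then a set $S$ of at most $k-2$ vertices separates them after the edge $xx'$ is deleted. But $x$ has a neighbour in $U\setminus(S\cup\{x'\})$, and $S\cup\{x\}$ separates this neighbour from $x'$, which we have excluded.

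Lemma~\ref{le:size} now gives $|U|\le K_1\mu$ for a constant $K_1$ depending only on $\delta$. Hence $(G[W],U)$ is an $(\eps',\mu)$-clump for $\eps'=\min(\eps,1/(K_1+1))$. Put $\lambda=\min(\lambda(p(U)),1/\eps')$. Since $H$ is not a minor of $G$, Lemma~\ref{le:embed} with optimal weights for $H$ shows that
\[
(1-\eps')|U|\sqrt\lambda<\mu.
\]
As $|U|/\sqrt{\eps'}\ge5\mu$, we must have $\lambda=\lambda(p(U))$. So $U$ satisfies \eqref{eq:adm}. At most $2k|U|\le\delta\mu|U|$ edges leave $U$. We conclude by adding $U$ to the family that the induction hypothesis provides for $G-U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:container}]
As in~\cite{NSTW}, we recover a graph from a smaller minor. Let $g(x)$ be the number of isomorphism types in $\cA$ with at most $x$ vertices, including the empty graph. We first prove the second statement with the bound $4^ng(n/k)$ on the number of containers.

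Let $G\in\cA$ have $n$ vertices. Choose a maximal family of disjoint connected sets of $k$ vertices, and call them \emph{cells}. The components of the rest of $G$ have fewer than $k$ vertices, and we call them \emph{crumbs}. We assign crumbs to adjacent cells in rounds. In each round we take a maximal matching in the adjacency graph between the unassigned crumbs and all cells, and assign each matched crumb to its partner. We stop when no unassigned crumb is adjacent to a cell.

Let $n_v$ be the number of crumbs assigned to the cell $v$. Suppose that a crumb is assigned in round $j$. By maximality, each cell adjacent to it received a crumb in every earlier round. So it is the $j$th crumb of its own cell, and every adjacent cell lies in
\[
Y_j=\{v:n_v\ge j-1\}.
\]
Contract each cell together with its crumbs, and delete the unassigned crumbs. This gives a graph $G'\in\cA$ with at most $n/k$ vertices, which we identify with the cells.

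We record the isomorphism type of $G'$, and we order its vertices according to a fixed representative of that type. We then list the first cell and its crumbs in order of assignment, the second cell and its crumbs, and so on, and finally the unassigned crumbs. For each entry we record its size and which of the three kinds it is. The result is a composition of $n$ with parts of three kinds, so there are at most $4^ng(n/k)$ records.

A record defines a container on $[n]$, in which the entries of the list are consecutive intervals. Its edges are all pairs that lie
\begin{itemize}
\item inside a cell or a crumb, or between a crumb and its own cell,
\item between two cells that are adjacent in $G'$,
\item between the $j$th crumb of a cell $v$ and a cell $v'\in Y_j$ adjacent to $v$ in $G'$, for some $j$.
\end{itemize}
By construction, $G$ is isomorphic to a spanning subgraph of this container. There are at most $3kn/2$ pairs of the first type and at most $k^2\cdot dn/k$ of the second. For the third type, both $v$ and $v'$ lie in $Y_j$. So the number of triples $(j,v,v')$ is at most
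\[
\sum_{j\ge1}2e(G'[Y_j])\le2d\sum_{j\ge1}|Y_j|=2d\sum_v(n_v+1)\le2dn,
\]
and each triple contributes at most $k^2$ pairs. In total the container has at most $4k^2dn$ edges.

We now prove $g(n)\le2^{40dn}$ by induction, starting from $g(0)=1$. Take $k=2$. For $1\le i\le n$, the number of types with exactly $i$ vertices is at most $4^ig(i/2)2^{16di}\le2^{38dn}$. Hence $g(n)\le(n+1)2^{38dn}\le2^{40dn}$. This proves the first statement, and it yields the bound $g(n/k)\le2^{40dn/k}$ needed for the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:general}]
The number $d$ is finite by Lemma~\ref{le:extremal}, and $d\ge1$ because $\cA$ contains all trees. The upper bound follows from Lemma~\ref{le:container}.

For the lower bound put $s=\lfloor2d\rfloor+2$, so that $K_s\notin\cA$. Set $M=3ds^{3/2}$ and $L=12M^2$. We claim that some member of $\cA$ with at most $L$ vertices has density at least $d-1$. Suppose not. We show by induction that each $G\in\cA$ with $n\ge L/3$ vertices satisfies
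\[
e(G)\le(d-1/2)n-M\sqrt n,
\]
which contradicts the definition of $d$. For $n\le L$ this holds because $M\sqrt n\le n/2$. For $n>L$, apply Theorem~\ref{te:ast}, and let $n_1$ and $n_2$ be the sizes of $A\cup S$ and $B\cup S$. Then $n/3\le n_i<n$ and $n\le n_1+n_2\le n+s^{3/2}\sqrt n$. In particular $\sqrt{n_1}+\sqrt{n_2}\ge\frac43\sqrt n$. By the induction hypothesis,
\[
e(G)\le(d-1/2)n+ds^{3/2}\sqrt n-\tfrac43M\sqrt n=(d-1/2)n-M\sqrt n.
\]
This proves the claim.

Passing to a component, we find a connected member of $\cA$ with $N\le L$ vertices and at least $(d-1)N$ edges. At least $2^{(d-2)N}$ of its subgraphs contain a fixed spanning tree. Lemma~\ref{le:chain} gives $\gamma(\cA)\ge2^{d-2}/N$. Since $s\le4d$, we have $4N\le432d^2s^3\le(8d)^5$.
\end{proof}

\subsection{Proofs from Section~\ref{sec:graphs}}

\begin{proof}[Proof of Theorem~\ref{te:typical}]
We use the notation from the proof of Theorem~\ref{te:main}. Call an admissible graph \emph{good} if its vertex set has the first two properties in the theorem. We claim that there is a constant $0<c_0<\beta(y)$, depending only on $y$ and $\eps$, such that the following holds for each sufficiently small fixed $\delta$ and all large $K$. On any set of $N$ vertices, the admissible graphs that are not good have total weight at most
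\begin{align}
\label{eq:bad}
\exp\big((\beta(y)-c_0)\mu N\big).
\end{align}

Let $\zeta>0$ be small and $\delta\le\zeta$. Implicit constants will depend only on $y$. We divide the admissible graphs with $pN^2/2$ edges into three groups.

In the first group, $|p-p_y|\ge\zeta$. The maximizer of $f_y$ is unique and $f_y$ vanishes at the ends of the interval. So $f_y(p)\le\beta(y)-c_1$ for some $0<c_1<\beta(y)$ depending on $\zeta$ and $y$. By \eqref{eq:piece}, this group has weight at most $N^2\exp((1+\delta)(\beta(y)-c_1)\mu N)$.

In the second group, $N\sqrt{\lambda(p)}\le(1-\zeta)\mu$. By \eqref{eq:piece}, its weight is at most $N^2\exp((1-\zeta)\beta(y)\mu N)$.

The remaining graphs satisfy $p=p_y+O(\zeta)$ and $N=(1+O(\zeta))\mu/\sqrt{\lambda_y}$. For small $\zeta$ they have the first property. Each such graph $G$ satisfies
\[
\frac{y^{e(G)}}{\mathbb{P}(\mG(N,p_y)=G)}\le\exp\Big(\frac{N^2}{2}\big(h(p_y)+p_y\log y+O(\zeta)\big)\Big)=\exp\big((\beta(y)+O(\zeta))\mu N\big).
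\]
By Hoeffding's inequality and a union bound over $S$, the graph $\mG(N,p_y)$ violates the second property with probability at most $2^{N+1}\exp(-\eps^2\mu^4/N^2)$. For large $K$ this is at most $\exp(-c_2\mu N)$, where $c_2>0$ depends only on $y$ and $\eps$. So the graphs of the third group that are not good have weight at most $\exp((\beta(y)-c_2+O(\zeta))\mu N)$. Choosing $\zeta$ small in terms of $c_2$, and then requiring $\delta$ to be small in terms of $c_1$, proves the claim.

Call $G\in\Ex(H)$ \emph{exceptional} if it has a family as in Theorem~\ref{te:structure} whose good sets cover at most $(1-\eps/2)n$ vertices. Given a frame, there are at most $2^n$ ways to specify which parts are good. By \eqref{eq:frames}, \eqref{eq:pieces} and \eqref{eq:bad}, the exceptional isomorphism types have total weight at most
\[
\exp\big((\xi+(1+\delta)\beta(y)-c_0\eps/2+o(1))\mu n\big).
\]
Choose $\xi$ and $\delta\le\eps/2$ so small that this is at most $\exp((\beta(y)-c_0\eps/4)\mu n)$ for large $K$. Each type has at most $n!$ labellings. The lower bound in Theorem~\ref{te:main} thus shows that each of $\mG_n$ and $\tilde\mG_n$ is exceptional with probability at most $\exp(-c_0\eps\mu n/8)$.

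If $G$ is not exceptional, keep only the good sets of its family. They miss at most $\eps n/2$ vertices. An admissible graph has density at most $(1+\delta)\alpha\mu\le\mu$, so at most $\delta\mu n+\eps\mu n/2\le\eps\mu n$ edges lie outside the good sets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:conn}]
Let $\cC(z)$ and $\cB(z)$ be the exponential generating series of the connected members of $\Ex(K_t)$ and of its blocks with at least two vertices. Put $\rho=1/\gamma(\Ex(K_t))$. The probability of being connected converges to $\exp(-\cC(\rho))$, see~\cite{McD,Stufler}.

By the block decomposition, $T=z\cC'(z)$ satisfies $T=z\exp(\cB'(T))$. For $0<z<\rho$, differentiation gives $zT'(1-T\cB''(T))=T$, so $T\cB''(T)<1$. As $\cB'$ has non-negative coefficients and no constant term, it follows that $\cB'(T)<1$. Hence $1\le\cC'(z)\le e$, and $\rho\le\cC(\rho)\le e\rho$. The limit $1-\exp(-\cC(\rho))$ therefore lies between $\rho/2$ and $e\rho$. Now apply Corollary~\ref{co:gamma}.
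\end{proof}

\subsection{Proofs from Section~\ref{sec:ext}}

\begin{proof}[Proof of Proposition~\ref{pro:tw}]
The upper bound is the one in~\cite{BNS}. For the lower bound, take a uniform ordering $v_1,\ldots,v_n$ of $[n]$ and put $L_k=\{v_1,\ldots,v_k\}$. For $i=k+1,\ldots,n$, choose $x_i\in L_{i-1}$ uniformly. Join $v_i$ to $x_i$, and join it to each other vertex of $L_{i-1}$ independently with probability $1/2$. Then put $L_i=(L_{i-1}\setminus\{x_i\})\cup\{v_i\}$. The sets $L_{i-1}\cup\{v_i\}$ form a path decomposition of width $k$ of the resulting graph $\mG$. The entropy of all the choices is $\log n!+(n-k)\log(k2^{k-1})$.

We bound the entropy that remains when $\mG$, the vertices $v_1,\ldots,v_k$ and the set $L_n$ are known. Suppose that the choices before step $i$ have been recovered. Let $C_i$ be the set of vertices of $L_{i-1}\setminus L_n$ that have exactly one neighbour outside $\{v_1,\ldots,v_{i-1}\}$. This set is then known. It contains $x_i$, and $x_i$ determines $v_i$ and hence all of step $i$.

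Each vertex of $L_{i-1}\setminus L_n$ equals $x_{i+j}$ for some $j\ge0$. It is adjacent to $v_{i+j}$, so it belongs to $C_i$ only if it is adjacent to none of $v_i,\ldots,v_{i+j-1}$. Given the ordering and the sequence $x_{k+1},\ldots,x_n$, this has probability $2^{-j}$. Thus $\mathbb{E}[|C_i|]\le2$, and step $i$ has conditional entropy at most $\mathbb{E}[\log|C_i|]\le\log2$.

By the chain rule, the entropy of $\mG$ is at least
\[
\log n!+(n-k)\log(k2^{k-2})-2k\log n.
\]
It is also at most $\log Z_n(\cT_k,1)$. Dividing by $n$ and letting $n\to\infty$ gives $\gamma(\cT_k)\ge k2^{k-2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST}
{\sc N.~Alon, P.~Seymour, and R.~Thomas}, {\em A separator theorem for nonplanar graphs}, J. Amer. Math. Soc., 3 (1990), pp.~801--808.

\bibitem{AFS}
{\sc O.~Amini, F.~V. Fomin, and S.~Saurabh}, {\em Counting subgraphs via homomorphisms}, SIAM J. Discrete Math., 26 (2012), pp.~695--717.

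\bibitem{BNS}
{\sc J.~Baste, M.~Noy, and I.~Sau}, {\em On the number of labeled graphs of bounded treewidth}, European J. Combin., 71 (2018), pp.~12--21.

\bibitem{BNW}
{\sc O.~Bernardi, M.~Noy, and D.~Welsh}, {\em Growth constants of minor-closed classes of graphs}, J. Combin. Theory Ser. B, 100 (2010), pp.~468--484.

\bibitem{BCE}
{\sc B.~Bollob\'as, P.~A. Catlin, and P.~Erd\H{o}s}, {\em Hadwiger's conjecture is true for almost every graph}, European J. Combin., 1 (1980), pp.~195--199.

\bibitem{DN}
{\sc Z.~Dvo\v{r}\'ak and S.~Norine}, {\em Small graph classes and bounded expansion}, J. Combin. Theory Ser. B, 100 (2010), pp.~171--175.

\bibitem{EFR}
{\sc P.~Erd\H{o}s, P.~Frankl, and V.~R\"odl}, {\em The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent}, Graphs Combin., 2 (1986), pp.~113--121.

\bibitem{GGNW}
{\sc S.~Gerke, O.~Gim\'enez, M.~Noy, and A.~Wei{\ss}l}, {\em The number of graphs not containing $K_{3,3}$ as a minor}, Electron. J. Combin., 15 (2008), Research Paper 114.

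\bibitem{GN}
{\sc O.~Gim\'enez and M.~Noy}, {\em Asymptotic enumeration and limit laws of planar graphs}, J. Amer. Math. Soc., 22 (2009), pp.~309--329.

\bibitem{GNR}
{\sc O.~Gim\'enez, M.~Noy, and J.~Ru\'e}, {\em Graph classes with given 3-connected components: asymptotic enumeration and random graphs}, Random Structures Algorithms, 42 (2013), pp.~438--479.

\bibitem{Kos}
{\sc A.~V. Kostochka}, {\em Lower bound of the Hadwiger number of graphs by their average degree}, Combinatorica, 4 (1984), pp.~307--316.

\bibitem{Mader}
{\sc W.~Mader}, {\em Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro{\ss}er Kantendichte}, Abh. Math. Sem. Univ. Hamburg, 37 (1972), pp.~86--97.

\bibitem{McD}
{\sc C.~McDiarmid}, {\em Random graphs from a minor-closed class}, Combin. Probab. Comput., 18 (2009), pp.~583--599.

\bibitem{MSW}
{\sc C.~McDiarmid, A.~Steger, and D.~J.~A. Welsh}, {\em Random planar graphs}, J. Combin. Theory Ser. B, 93 (2005), pp.~187--205.

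\bibitem{Myers}
{\sc J.~S. Myers}, {\em Graphs without large complete minors are quasi-random}, Combin. Probab. Comput., 11 (2002), pp.~571--585.

\bibitem{MT}
{\sc J.~S. Myers and A.~Thomason}, {\em The extremal function for noncomplete minors}, Combinatorica, 25 (2005), pp.~725--753.

\bibitem{NPS}
{\sc S.~Norin, L.~Postle, and Z.-X. Song}, {\em Breaking the degeneracy barrier for coloring graphs with no $K_t$ minor}, Adv. Math., 422 (2023), Paper No. 109020.

\bibitem{NSTW}
{\sc S.~Norine, P.~Seymour, R.~Thomas, and P.~Wollan}, {\em Proper minor-closed families are small}, J. Combin. Theory Ser. B, 96 (2006), pp.~754--757.

\bibitem{PTT}
{\sc I.~Penev, S.~Thomass\'e, and N.~Trotignon}, {\em Isolating highly connected induced subgraphs}, SIAM J. Discrete Math., 30 (2016), pp.~592--619.

\bibitem{Stufler}
{\sc B.~Stufler}, {\em Gibbs partitions: the convergent case}, Random Structures Algorithms, 53 (2018), pp.~537--558.

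\bibitem{T84}
{\sc A.~Thomason}, {\em An extremal function for contractions of graphs}, Math. Proc. Cambridge Philos. Soc., 95 (1984), pp.~261--265.

\bibitem{T01}
{\sc A.~Thomason}, {\em The extremal function for complete minors}, J. Combin. Theory Ser. B, 81 (2001), pp.~318--338.

\bibitem{TW}
{\sc A.~Thomason and M.~Wales}, {\em On the extremal function for graph minors}, J. Graph Theory, 101 (2022), pp.~66--78.

\end{thebibliography}

\end{document}
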